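\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rems}{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{A P\'olya theorem for cocycles over toral rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

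\begin{document}

\begin{abstract}
We determine when the $\R^r$-valued cocycle generated by the centered indicators of $r$ strictly convex analytic bodies is recurrent over a rotation of $\T^d$, $d\ge2$. For almost every rotation and almost all sizes of the bodies, it is recurrent if $r\le 2d/(d-1)$ and transient otherwise. This confirms a prediction of Dolgopyat and Fayad, critical cases included. It also gives transient cocycles over non-singular pairs, as asked by Chevallier and Conze.
\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

Take an ergodic automorphism $T$ of a probability space $(X,\mu)$ and a measurable map $\Phi:X\to\R^r$. The sums
\[\Phi_n=\Phi+\Phi\circ T+\dots+\Phi\circ T^{n-1}\]
form the cocycle generated by $\Phi$. This is a walk in $\R^r$ with stationary steps, which describes the orbits of the skew product $(x,y)\mapsto(Tx,y+\Phi(x))$. It either comes back arbitrarily near the origin (recurrence) or tends to infinity (transience). This alternative precedes any study of ergodicity, since over an aperiodic base a transient cocycle is never ergodic. For the simple random walk, P\'olya's theorem decides it: there is recurrence exactly when $r\le2$.

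We look for the analogue of P\'olya's theorem when $T$ is a rotation $x\mapsto x+\alpha$ of $\T^d=\R^d/\Z^d$ and the components of $\Phi$ are centered indicators of sets.

Zero mean is enough for recurrence if $r=1$ \cite{At76}. It is also enough, for any $r$, if $d=1$ and $\Phi$ has bounded variation, by Koksma's inequality. On $\T^2$ transient centered cocycles exist \cite{Yo80,ChCo09}, but the rotations in these examples are given by singular pairs, which form a null set. Chevallier and Conze ask in \cite[Section 2]{ChCo25} for an example over a non-singular pair. They also show that polygons give recurrent cocycles for every $r$, outside a set of rotations of Hausdorff dimension less than $2$.

Curved boundaries produce much larger sums. For a randomly dilated strictly convex analytic body, Dolgopyat and Fayad \cite{DF14} proved that the ergodic sums have a limit law after division by $n^\gamma$, where
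\[\gamma=\frac{d-1}{2d}.\]
In the introduction of \cite{DF14} they predict that a quasi-periodic walk in dimension $r$ with normalization $a_n$ should be recurrent exactly when $\sum a_n^{-r}$ diverges. Here this means $r\gamma\le1$. Recurrence for $r\gamma<1$ follows from a growth criterion of \cite{ChCo09}, as noted in \cite[Section 7.2]{DF15}. To our knowledge, the cases $r\gamma\ge1$ were open.

Our purpose is to prove this prediction, in all dimensions, for arbitrary strictly convex analytic bodies dilated by almost any factors (Theorem \ref{main}). For instance, over almost every rotation of $\T^2$, four concentric discs with typical radii give a recurrent walk and five give a transient one.

As in \cite{DF14}, the sums are reduced to resonant harmonics, indexed by a lattice of $\R^{d+1}$. A limit law only involves a bounded number of these. Transience requires a bound on the probability that a sum is smaller than $n^\gamma(\log n)^{-A}$, with $A$ large, and a high power of $\log n$ harmonics then matter. We prove in Section \ref{indep} that any $(\log n)^{1/3}$ of their phases are nearly independent. It follows that, over short ranges, the sum varies with the dilation factor roughly like a Brownian path. Using this at successive scales, we obtain in Section \ref{small} a bound which is sharp up to a fixed power of $\log n$.

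The theorem is stated in Section \ref{results}, where it is deduced from two estimates on small values of the cocycle.

\section{\bf Preliminaries}

\subsection{Recurrence and transience}

In this subsection $T$ is any ergodic automorphism. We equip $\R^r$ with the maximum norm. The cocycle is \emph{recurrent} if $\liminf|\Phi_n|=0$ a.e., and \emph{transient} if $|\Phi_n|\to\infty$ a.e. The following facts can be found in \cite{Sch77}.

Exactly one of the two properties holds. In the recurrent case the skew product is conservative. Hence, if $\mu(B)>0$, a.e.\ $x\in B$ satisfies $T^nx\in B$ and $|\Phi_n(x)|\le1$ for infinitely many $n$. In the transient case there are $\eps>0$ and a set $B$ of positive measure such that
\begin{equation}\label{wander}
|\Phi_n(x)|>\eps\quad\text{whenever } n\ge1,\ x\in B,\ T^nx\in B.
\end{equation}

\begin{lem}[\cite{ChCo09}]\label{growth}
If $\|\Phi_n\|_2=o(n^{1/r})$, the cocycle is recurrent.
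\end{lem}

For the critical case we use a variant of the criteria of K.~Schmidt \cite{Sch98} and Conze \cite{Co99}. For integers $M,\Theta\ge1$, put
\[f_{M,\Theta}=M^{-r}\sum_{n=1}^{\Theta M^r}\mu(|\Phi_n|\le M)\in[0,\Theta].\]

\begin{lem}\label{schmidt}
If $\Phi$ is bounded and the cocycle is transient, there is $D<\infty$ such that $\limsup_{M\to\infty}f_{M,\Theta}\le D$ for every $\Theta$.
\end{lem}

\begin{proof}
Take $B,\eps$ as in \eqref{wander}. For each $x$, the points $\Phi_n(x)$ with $T^nx\in B$ are $\eps$-separated. So at most $(4M/\eps+1)^r$ of them have norm $\le2M$.

By the ergodic theorem, there are $m_0$ and a set $Y$ with $\mu(Y)\ge1-1/\Theta$ whose points visit $B$ at least $m_0\mu(B)/2$ times in $[0,m_0)$. Let $M\ge m_0\|\Phi\|_\infty$. A time $n$ with $T^nx\in Y$ and $|\Phi_n(x)|\le M$ yields $m_0\mu(B)/2$ times $n'\in[n,n+m_0)$ with $T^{n'}x\in B$ and $|\Phi_{n'}(x)|\le2M$. Each $n'$ arises at most $m_0$ times. There are therefore at most $2(4M/\eps+1)^r/\mu(B)$ such times $n$. The times with $T^nx\notin Y$ contribute at most $1$ to $f_{M,\Theta}$.
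\end{proof}

\subsection{Diophantine conditions and lattices}

\ 

{\bf Notation.} From now on $d\ge2$ and $e(t)=e^{2\pi it}$. The letter $N$ always denotes a power of $2$, and
\[L=\log N,\qquad R=N^{1/d}.\]
Note that $\sum_NL^{-2}<\infty$. The positive constants $c,C$ may depend on fixed parameters, but not on $N$, on the time $n$ or on the point $x$. In the expression ``for large $N$'', the threshold may depend on $\alpha$ and on fixed parameters, but not on $n$ or $x$.

We attach to $\alpha$ and $N$ the lattice of covolume $1$
\[\Lambda_N=\{(k/R,\,N(k\cdot\alpha+m)):k\in\Z^d,\ m\in\Z\}\subset\R^d\times\R.\]
Its vectors are written $v=(\kappa,z)$, and $k=R\kappa$. Those with $\kappa\ne0$ and $-N/2<z\le N/2$ form a set $\Lambda'_N$ in bijection with $\Z^d\setminus\{0\}$. For $\kappa\neq0$ we put
\[w_v=|\kappa|^{-(d+1)/2}\min(1,|z|^{-1}),\qquad \langle v\rangle=|\kappa|+|\kappa|^{-1}+|z|.\]
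Let $G_N\in[1,\infty]$ be the least number such that
\begin{equation}\label{gauge}
|\kappa|^d|z|\ge G_N^{-1}\min(|\kappa|,|\kappa|^{-1})^{1/8}\quad\text{for all }v\in\Lambda_N\text{ with }\kappa\ne0.
\end{equation}
In particular $|z|\ge1/G_N$ if $v\ne0$ and $|\kappa|\le1$. Hence non-zero vectors have length at least $1/G_N$.

\begin{lem}\label{dioph}
Almost every $\alpha$ has the following properties.

{\rm(D1)} $G_N\le L^2$ for large $N$.

{\rm(D2)} For some $K$, the set $\{j:G_{2^j}\le K\}$ has positive upper density.
\end{lem}

\begin{proof}
For $k\neq0$, $k\cdot\alpha$ is uniform modulo $1$. The measure of $\{\alpha: G_N>K\}$ is thus at most
\[\frac2K\sum_{k\ne0}|k|^{-d}\min(|k|/R,R/|k|)^{1/8}\le\frac CK.\]
The Borel--Cantelli lemma gives (D1). By Fatou's lemma, the lower density of $\{j:G_{2^j}>K\}$ has mean at most $C/K$. This gives (D2).
\end{proof}

\begin{lem}\label{variance}
We have $\sum_{v\in\Lambda'_N}w_v^2\langle v\rangle^{1/8}\le CG_N^2$.
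\end{lem}

\begin{proof}
Consider a dyadic shell $s\le|\kappa|<2s$. Apply \eqref{gauge} to its vectors and to their differences. Their coordinates $z$ are then separated from $0$ and from each other by $\sigma=cG_N^{-1}s^{-d}\min(s,s^{-1})^{1/8}$. So the shell contributes at most
\[Cs^{-d-1}\max(s,s^{-1})^{1/8}\min(\sigma^{-1},\sigma^{-15/8}).\]
This is at most $CG_Ns^{-3/4}$ if $s\ge1$, and at most $CG_N^2s^{1/3}$ if $s<1$.
\end{proof}

\begin{lem}\label{basis}
Assume {\rm(D1)}. For large $N$, $\Lambda_N$ has a basis $b_0,\dots,b_d$ with
\begin{equation}\label{reduced}
\textstyle\sum_i|\kappa(b_i)|\le L^5,\qquad\sum_i|z(b_i)|\le L^{-1}.
\end{equation}
Consequently, for a Borel set $V\subset\R^d$ and an interval $I$,
\begin{equation}\label{count}
\vol(V^-)(|I|-2/L)\le\#(\Lambda_N\cap(V\times I))\le\vol(V^+)(|I|+2/L),
\end{equation}
where $V^+$ and $V^-$ are obtained by enlarging and shrinking $V$ by $L^5$.
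\end{lem}

\begin{proof}
Apply the unimodular map $(\kappa,z)\mapsto(L^{-2}\kappa,L^{2d}z)$. Suppose that the image of $v\ne0$ has length $t\le1$. Then $|z|<1/G_N$, so $1<|\kappa|\le L^2$, and \eqref{gauge} gives $t^{d+1}\ge|\kappa|^d|z|\ge L^{-9/4}$. By Minkowski's second theorem, the image lattice has a basis of vectors of length at most $CL^{9/4}$. Pulling it back gives \eqref{reduced}. Tiling space by the corresponding parallelepiped gives \eqref{count}.
\end{proof}

\subsection{Convex bodies and resonant harmonics}\label{harmonics}

\begin{definition}
An \emph{analytic body} is a convex body $\Omega\subset\R^d$ whose boundary is real analytic, with positive Gaussian curvature. We place the origin in its interior. If $\Omega$ has a center of symmetry, we place the origin there and call $\Omega$ \emph{symmetric}. For $\rho>0$ we put
\[\varphi^\rho(x)=\varphi_\Omega^\rho(x)=\sum_{m\in\Z^d}1_{\rho\Omega}(x+m)-\vol(\rho\Omega),\qquad x\in\T^d.\]
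\end{definition}

For small $\rho$, this is the centered indicator of $\rho\Omega$. The support function $h(y)=\max_{x\in\Omega}x\cdot y$ is positive, homogeneous of degree $1$, and analytic on $\R^d\setminus\{0\}$. Let $\mathcal K(y)$ be the curvature at the boundary point with outer normal $y/|y|$, and let $\beta(y)=(2\pi)^{-1}\mathcal K(y)^{-1/2}e((d+1)/8)$. Herz's formula \cite{He62} states that, uniformly for $\rho$ in a compact interval $J\subset(0,\infty)$,
\[\widehat{\varphi^\rho}(k)=\frac{\rho^{(d-1)/2}}{|k|^{(d+1)/2}}\Big(\beta(k)e(-\rho h(k))+\overline{\beta(-k)}e(\rho h(-k))+O(|k|^{-1})\Big).\]
Passing to the ergodic sum $\varphi_n^\rho$ multiplies this coefficient by
\[D_n(z/N)=e\Big(\frac{(n-1)z}{2N}\Big)\frac{\sin(\pi nz/N)}{\sin(\pi z/N)}.\]
For $n\le4N$ the product is $O(N^\gamma w_v)$. By Lemma \ref{variance},
\begin{equation}\label{L2}
\|\varphi^\rho_n\|_2\le CN^\gamma G_N,\qquad n\le4N,\ \rho\in J.
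\end{equation}

Assume (D1). Let $Q$ be a fixed positive power of $L$, to be chosen later. The \emph{resonant set} is $\cR=\{v\in\Lambda'_N:\langle v\rangle\le Q\}$. Given $x\in\T^d$ and $n\in[N,4N]$, put
\[a_v=2\beta(k)|\kappa|^{-(d+1)/2}N^{-1}D_n(z/N)e(k\cdot x)\quad(v\in\cR),\]
and $a_v=0$ outside $\cR$. Define, for $\rho\in\R$,
\[Z(\rho)=\re\sum_{v\in\cR}a_v\,e(-\rho h(k)).\]
Herz's formula and Lemma \ref{variance} give, for large $N$ and $\rho\in J$,
\begin{equation}\label{trunc}
\big\|\rho^{-(d-1)/2}N^{-\gamma}\varphi^\rho_n-Z(\rho)\big\|_{L^2(dx)}\le CG_NQ^{-1/16}.
\end{equation}

Let $\cP$ be the set of primitive vectors of $\Lambda_N$ which have a positive multiple in $\cR$. If $\Omega$ is symmetric, we keep in $\cP$ only one vector of each pair $\pm v$. For $v\in\cP$ and $j\ge1$, put $a_{v,j}=a_{jv}+a_{-jv}$ if $\Omega$ is symmetric, and $a_{v,j}=a_{jv}$ otherwise. Then
\[Z(\rho)=\sum_{v\in\cP}W_v(\rho h(k)),\qquad W_v(\omega)=\re\sum_{j\ge1}a_{v,j}e(-j\omega).\]
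Each $W_v$ is a trigonometric polynomial with zero mean and degree at most $QL^2$. Since $|a_{v,j}|\le Cw_{jv}$ and $\sum j^{-(d+1)/2}<\infty$, we have
\begin{equation}\label{W}
\|W_v\|_\infty\le Cw_v,\qquad\|W_v'\|_\infty\le Cw_v\max(1,|z|^{-1}).
\end{equation}
Finally, $\vartheta(v)=k\cdot x+(n-1)z/(2N)$ is additive in $v\in\Lambda_N$. If $v\in\cR$ and $|z|\le1/8$, then $|D_n(z/N)|\ge2n/\pi$, so that
\begin{equation}\label{lower}
\begin{split}
|a_v|&\ge c|\kappa|^{-(d+1)/2},\\
|a_v+a_{-v}|&\ge c|\kappa|^{-(d+1)/2}|\cos2\pi\vartheta(v)|\quad\text{if $\Omega$ is symmetric.}
\end{split}
\end{equation}

\section{\bf The threshold between recurrence and transience}\label{results}

Let $\Omega_1,\dots,\Omega_r$ be analytic bodies, not necessarily distinct, and let $x_1,\dots,x_r\in\T^d$. For $\rho\in(0,\infty)^r$, put
\[\Phi^\rho(x)=\big(\varphi_{\Omega_1}^{\rho_1}(x-x_1),\dots,\varphi_{\Omega_r}^{\rho_r}(x-x_r)\big).\]

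\begin{thm}\label{main}
For almost every $\alpha\in\T^d$, for all $x_1,\dots,x_r$ and for almost every $\rho\in(0,\infty)^r$, the cocycle generated by $\Phi^\rho$ over the rotation by $\alpha$ is

1) recurrent if $r\le2d/(d-1)$;

2) transient if $r>2d/(d-1)$.
\end{thm}

\begin{rems}
a) The largest $r$ giving recurrence is $4$ for $d=2$, $3$ for $d=3$, and $2$ for $d\ge4$. The critical cases $r\gamma=1$ are $(d,r)=(2,4)$ and $(3,3)$.

b) Some values of $\rho$ have to be excluded in 2), since several of the sets may coincide.

c) In case 2) the skew product is not ergodic. We do not study its ergodicity in case 1).
\end{rems}

\begin{ex}
By Fubini's theorem, there are five concentric discs in $\T^2$ whose centered indicators generate a transient cocycle over almost every rotation. Almost every pair is non-singular, so this answers the question of \cite{ChCo25}. The values lie in $\R^5$, whereas the examples of \cite{Yo80,ChCo09} over singular pairs have values in the plane.
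\end{ex}

The theorem rests on two estimates, proved in Section \ref{small}. Both hold for $\alpha$ in a set of full measure depending only on the bodies. We fix such an $\alpha$, satisfying (D1) and (D2), and a compact interval $J\subset(0,\infty)$. For a box $\mathbf J\subset J^r$, let $\PP_{\mathbf J}$ be the uniform probability on the pairs $(x,\rho)\in\T^d\times\mathbf J$.

\begin{prop}\label{upper}
There is $A_1$, depending only on $d$, such that for every $A\ge A_1$, for large $N$ and for $N\le n\le4N$,
\[\PP_{J^r}\big(|\Phi_n^\rho(x)|\le N^\gamma L^{-A}\big)\le L^{r(A_1-A)}.\]
\end{prop}

\begin{prop}\label{lowerprop}
For every $K$ there is $c>0$ with the following property. Given a box $\mathbf J\subset J^r$ and $\eta_0>0$, for large $N$ with $G_N\le K$, for $N\le n\le4N$ and for $\eta_0\le\eta\le2$,
\[\PP_{\mathbf J}\big(|\Phi_n^\rho(x)|\le\eta N^\gamma\big)\ge c\,\eta^r.\]
\end{prop}

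\begin{proof}[\bf Proof of Theorem \ref{main}]
It suffices to consider $\rho\in J^r$.

\smallskip
{\it 1a) The case $r\gamma<1$.} By \eqref{L2} and (D1), $\|\Phi^\rho_n\|_2=O(n^\gamma\log^2n)$. Lemma \ref{growth} gives recurrence for every $\rho$.

\smallskip
{\it 1b) The case $r\gamma=1$.} Let $f_{M,\Theta}(\rho)$ be the quantity of Lemma \ref{schmidt} for $\Phi^\rho$. For an integer $D$, let $\mathcal T_D$ be the Borel set of $\rho\in J^r$ such that $\limsup_Mf_{M,\Theta}(\rho)\le D$ for all $\Theta$. By that lemma, it is enough to show that each $\mathcal T_D$ is null.

Take $K$ from (D2), $c$ from Proposition \ref{lowerprop}, and an integer $s>D/c$. By (D2), there are $\Theta$ and arbitrarily large $N_0$ such that $[N_0,\Theta N_0/2]$ contains $s$ scales $N$ with $G_N\le K$. Put $M=\lceil N_0^{1/r}\rceil$. For each of these scales, $\eta=M/N^\gamma$ lies in $[\Theta^{-\gamma},2]$, and $\eta^r=M^r/N$. So the times $N\le n<2N$ contribute at least $c$ to the mean of $f_{M,\Theta}$ over a given box, once $N_0$ is large. Along these values of $M$, we get for every box
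\[\liminf\int_{\mathbf J}f_{M,\Theta}\,d\rho\ge cs\vol(\mathbf J).\]
As $0\le f_{M,\Theta}\le\Theta$, this extends from boxes to Borel sets. Fatou's lemma then gives $cs\vol(\mathcal T_D)\le D\vol(\mathcal T_D)$, so $\mathcal T_D$ is null.

\smallskip
{\it 2) The case $r\gamma>1$.} We use a classical device (cf.\ \cite{DE51}): a walk which returns to the origin stays near it for some time. Choose $A\ge A_1$ such that
\[(A+4)/\gamma+r(A_1-A)\le-2.\]
Let $N'$ be the largest power of $2$ with $N'^\gamma\le N^\gamma L^{-A-4}$. Consider the event
\begin{equation}\label{many}
\#\{n\in[N,4N]:|\Phi^\rho_n(x)|\le N^\gamma L^{-A}\}\ge N'/2.
\end{equation}
By Proposition \ref{upper} and Markov's inequality, its probability is at most $C(N/N')L^{r(A_1-A)}\le CL^{-2}$. Hence, for a.e.\ $\rho$ and a.e.\ $x$, it occurs for finitely many $N$ only. Fix such a $\rho$.

Let $E_N$ be the set of $y\in\T^d$ such that $|\Phi^\rho_m(y)|>N'^\gamma L^3$ for more than half of the times $0\le m<N'$. By \eqref{L2} at the scale $N'$, we have $\mu(E_N)\le CL^{-2}$. So the complement $B$ of $\bigcup_{N\ge N_0}E_N$ has positive measure if $N_0$ is large.

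Suppose that the cocycle is recurrent. For a.e.\ $x\in B$ there are infinitely many $n$ with $T^nx\in B$ and $|\Phi_n^\rho(x)|\le1$. Let $N\le n<2N$ for such a large $n$. Then
\[|\Phi^\rho_{n+m}(x)|\le1+N'^\gamma L^3\le N^\gamma L^{-A}\]
for at least $N'/2$ times $m<N'$. Thus \eqref{many} holds for infinitely many $N$, a contradiction.
\end{proof}

\section{\bf Independence of the phases}\label{indep}

We fix one analytic body $\Omega$ and put
\[p=2\lfloor L^{1/3}\rfloor.\]
The asymptotic independence of a bounded number of phases $\rho h(k)$ is a key step in \cite{DF14}. We need it for $p$ phases, with a rate, and for almost every individual $\alpha$.

\subsection{Absence of short relations}

\begin{prop}\label{relations}
Let $D\ge1$. For a.e.\ $\alpha$ and large $N$ the following holds. Let $v_1,\dots,v_s$, $1\le s\le p$, be distinct primitive vectors of $\Lambda_N$ of length at most $L^D$, no two of them opposite if $\Omega$ is symmetric. Let $c_1,\dots,c_s$ be non-zero integers of modulus at most $L^D$. Then
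\[\Big|\sum_lc_lh(k_l)\Big|\ge R^{1/2}.\]
\end{prop}

The proof begins with a statement on linear images of a configuration of vectors. Since $h$ is analytic, there is $\eps_0\in(0,1/10)$ such that the functions $g\mapsto h(gu)$, $|u|=1$, are holomorphic and uniformly bounded on the set $U$ of complex matrices within distance $\eps_0$ of $SO(d)$. This set is connected. Let $E$ be the closed ball of real matrices of radius $\eps_0/2$ around the identity.

\begin{lem}\label{sublevel}
Let $D\ge1$. Let $y_1,\dots,y_s\in\R^d$, $s\le p$, satisfy $L^{-D}\le|y_l|\le L^D$ and $|y_l\wedge y_{l'}|\ge L^{-D}$ for $l\ne l'$. Let $c_l,c'_l$ be integers of modulus at most $L^D$, not all zero, with all $c_l'=0$ if $\Omega$ is symmetric. Put
\[f(g)=\sum_l\big(c_lh(gy_l)+c'_lh(-gy_l)\big).\]
If $N$ is large, depending only on $D$ and $\Omega$, then
\[\vol\{g\in E:|f(g)|\le2R^{-1/2}\}\le\exp(-L^{1/2}).\]
\end{lem}

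\begin{proof}
By homogeneity, $f$ is holomorphic on $U$ and $|f|\le L^C$ there. Let $U_1$ be the closed $\eps_0/2$-neighborhood of $SO(d)$ in $U$. We will show that
\begin{equation}\label{big}
\max_{U_1}|f|\ge L^{-Cp}.
\end{equation}
Lemma \ref{remez} of the appendix, with $M=Cp\log L$, then bounds the volume by $C\exp(-cL/(p\log L))$, which is enough.

\smallskip
{\it a) Reduction to one spherical harmonic.} If $c_l+c'_l\ne0$ for some $l$, put $q=0$. Otherwise $\Omega$ is not symmetric, so the odd part of $h$ is not linear. We then let $q\ge3$ be the least odd degree above $1$ in which $h$ has a non-zero spherical harmonic component. In both cases the component of $h$ of degree $q$ is non-zero, and the integers $\tilde c_l=c_l+(-1)^qc'_l$ are not all zero.

Consider the functions $y\mapsto\int_{SO(d)}\chi(O)h(Oy)\,dO$, with $\chi$ bounded and complex valued. They form a rotation invariant space which contains the component of $h$ of degree $q$. By irreducibility, this space contains all the harmonics of degree $q$. Let $\bn=n_1+in_2$, with $n_1,n_2\in\R^d$ orthonormal. Then $\bn\cdot\bn=0$ and $(\bn\cdot y)^q$ is harmonic. So there is $\chi$, bounded independently of $\bn$, with
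\[\int\chi(O)h(Oy)\,dO=(y\cdot y)^{(1-q)/2}(\bn\cdot y)^q.\]
Let $\zeta\in\R^d$ be a unit vector, and define $g_ty=y+t(\zeta\cdot y)\bn$ for complex $|t|\le\eps_0/4$. Then $Og_t\in U_1$, $\bn\cdot g_ty=\bn\cdot y$ and $g_ty\cdot g_ty=|y|^2+2t(\zeta\cdot y)(\bn\cdot y)$. By analytic continuation from real matrices,
\begin{equation}\label{series}
\int\chi(O)f(Og_t)\,dO=\sum_lB_l(1+2t\theta_l)^{(1-q)/2},
\end{equation}
where, with $u_l=y_l/|y_l|$,
\[B_l=\tilde c_l|y_l|(\bn\cdot u_l)^q,\qquad\theta_l=(\zeta\cdot u_l)(\bn\cdot u_l).\]

{\it b) Choice of $\bn$ and $\zeta$.} A random choice shows that we can take $n_1$ with $|n_1\cdot u_l|\ge c/p$ for all $l$. The vectors $(n_1\cdot u_l)u_l-(n_1\cdot u_{l'})u_{l'}$, $l\neq l'$, then have length at least $L^{-C}$. In the same way, we can take $\zeta$ whose scalar products with all these vectors have modulus at least $L^{-C}$. Thus
\[|\theta_l|\le1,\qquad|\theta_l-\theta_{l'}|\ge L^{-C},\qquad|B_{l_0}|\ge L^{-C}\ \text{ for some }l_0.\]

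{\it c) Conclusion.} The polynomial $P(\theta)=\prod_{l\ne l_0}(\theta-\theta_l)$ has degree less than $p$, and the moduli of its coefficients sum to at most $2^p$. Moreover $|\sum_lB_lP(\theta_l)|=|B_{l_0}P(\theta_{l_0})|\ge L^{-Cp}$. So $|\sum_lB_l\theta_l^j|\ge L^{-Cp}$ for some $j<p$. The coefficient of $t^j$ in \eqref{series} is this sum multiplied by $2^j\binom{(1-q)/2}{j}$. As $(1-q)/2$ is either $1/2$ or at most $-1$, this factor has modulus at least $c$. Cauchy's inequality now gives \eqref{big}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{relations}]
We may assume (D1). For a basis satisfying \eqref{reduced}, let $X$ be the $(d+1)\times d$ matrix with rows $\kappa(b_i)$.

\smallskip
{\it 1) Distribution of $X$.} Let $\cS$ be a set of matrices with entries bounded by $L^5$, and put $\cS'=\cS+[0,1/R]^{(d+1)\times d}$. We claim that the set of $\alpha$ for which there is such a basis with $X\in\cS$ has measure at most $C\vol(\cS')$.

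Fix the integer matrix $\mathsf K=RX$. The last coordinates of the basis are the entries of $N(\mathsf K\alpha+\bm)$, where $(\mathsf K,\bm)\in GL_{d+1}(\Z)$. The vector $\bm$ is determined by $\mathsf K$ up to sign and up to $\mathsf K\Z^d$. The latter change amounts to an integer translation of $\alpha$. Expanding $\det(b_0,\dots,b_d)=\pm1$ along the last coordinates shows that some $d\times d$ minor of $X$ has modulus at least $1$. The same minor of $\mathsf K$ has modulus at least $N$. So the condition $|\mathsf K\alpha+\bm|_\infty\le1/N$ confines $\alpha$ to a set of measure at most $CN^{-d-1}=CR^{-d(d+1)}$. Summing over $\mathsf K$ proves the claim.

\smallskip
{\it 2) Separation of directions.} By Cramer's rule, a lattice vector of length at most $L^D$ has a coordinate vector $\bm\in\Z^{d+1}$ with $|\bm|\le H=L^{D+5d+1}$. Its first component is $\kappa=X^T\bm$. Call $X$ \emph{$\theta$-separated} if $|X^T\bm\wedge X^T\bm'|\ge\theta$ for all linearly independent integer vectors $\bm,\bm'$ of length at most $H$.

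One coordinate of this wedge product is a non-zero bilinear form, with integer coefficients, in the first two columns of $X$. Among the matrices with entries bounded by $2L^5$, it has modulus less than $2\theta$ on a set of volume at most $L^C\sqrt\theta$. There are at most $L^C$ pairs $\bm,\bm'$. Take for $\theta$ a sufficiently negative fixed power of $L$. By 1), $X$ is then $\theta$-separated outside a set of $\alpha$ of measure at most $L^{-2}$.

\smallskip
{\it 3) The relations.} Fix the coordinates of the $v_l$ and the coefficients. There are at most $L^{Cp}$ choices. After grouping opposite vectors, $R^{-1}\sum c_lh(k_l)$ takes the form
\[F(X)=\sum_l\big(c_lh(X^T\bm_l)+c'_lh(-X^T\bm_l)\big),\]
with the $\bm_l$ pairwise linearly independent. Let $\cS$ be the set of $\theta$-separated $X$ with entries bounded by $L^5$ and $|F(X)|<R^{-1/2}$. The function $F$ is $L^C$-Lipschitz. So the elements of $\cS'$ are $\theta/2$-separated and satisfy $|F|\le2R^{-1/2}$.

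If $Xg^T\in\cS'$ for some $g\in E$, then $X$ is $c\theta$-separated and has entries bounded by $CL^5$. Lemma \ref{sublevel} applies to $y_l=X^T\bm_l$, with a larger $D$, and $F(Xg^T)=f(g)$. By Fubini's theorem,
\[\vol(\cS')\le C\int_E\vol\{X:Xg^T\in\cS'\}\,dg\le L^C\exp(-L^{1/2}).\]
By 1) and 2), the conclusion fails at the scale $N$ on a set of $\alpha$ of measure at most $L^{-2}+L^{Cp}\exp(-L^{1/2})$. This is summable over $N$.
\end{proof}

\subsection{Comparison with independent phases}

From now on $\alpha$ satisfies (D1), and Proposition \ref{relations} for every integer $D$ and each of the bodies considered. The symbols $\PP,\EE$ refer to a variable $\rho$ uniform in a fixed interval, and to independent variables $\omega_v$ uniform in $\R/\Z$. The next lemma is a quantitative method of moments, in the spirit of \cite{Bo14}.

\begin{lem}\label{compare}
Let $D\ge1$. For $v\in\cP$, let $Y_v$ be a real trigonometric polynomial with zero mean and degree at most $L^D$. Suppose that the moduli of all their coefficients sum to at most $L^D$. Put
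\[Y=\sum_vY_v(\rho h(k)),\qquad Y^*=\sum_vY_v(\omega_v),\qquad\Sigma^2=\sum_v\|Y_v\|_\infty^2.\]
For large $N$, uniformly in the $Y_v$:

a) $\EE\,Y^m\le(Cm\Sigma^2)^{m/2}+R^{-1/3}$ for even $m\le p$;

b) if $\Sigma^2\le L^{0.3}$, then $|\EE\,e(Y)-\EE\,e(Y^*)|\le2^{-p}$.
\end{lem}

\begin{proof}
Expand $Y^m$, $m\le p$, into exponentials $e(\rho\sum c_vh(k))$. The terms in which all $c_v$ vanish sum to $\EE(Y^*)^m$. By Proposition \ref{relations}, each other exponential has mean $O(R^{-1/2})$. Therefore
\[|\EE\,Y^m-\EE(Y^*)^m|\le CL^{Dp}R^{-1/2}\le R^{-1/3}.\]
Hoeffding's inequality gives $\EE|Y^*|^m\le(Cm\Sigma^2)^{m/2}$, whence a). For b), use Taylor's formula with remainder of order $p$. The difference is at most $CR^{-1/3}+2(C\Sigma^2/p)^{p/2}$, and $\Sigma^2/p\to0$.
\end{proof}

\section{\bf Small values of the ergodic sums}\label{small}

In Sections \ref{incr} and \ref{iter} we consider one body, a time $n\in[N,4N]$ and a point $x$. The estimates are uniform in $n$ and $x$. We fix
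\[A_0=5d+15,\qquad A\ge A_0,\qquad Q\ge L^{4A+4}.\]

\subsection{Increments in the dilation factor}\label{incr}

Define a measure on $(0,\infty)$ by
\[\nu=\sum_{v\in\cP}\sum_{j\ge1}|a_{v,j}|^2\,h(j\kappa)^2\,\delta_{h(j\kappa)}.\]

\begin{lem}\label{mass}
For large $N$ and $L^7\le\xi\le Q^{1/2}$, we have $\nu([\xi,\xi+L^6])\ge cL^6$.
\end{lem}

\begin{proof}
Let $\cA$ be the set of $v\in\Lambda_N$ with $\xi\le h(\kappa)\le\xi+L^6$ and $|z|\le1/8$. It is contained in $\cR$, and $\#\cA\ge cL^6\xi^{d-1}$ by \eqref{count}. If $\Omega$ is not symmetric, each element of $\cA$ contributes at least $c\,\xi^{1-d}$ by \eqref{lower}, and we are done.

If $\Omega$ is symmetric, we need $|\cos2\pi\vartheta(v)|\ge1/2$ for a positive proportion of $\cA$. Since $\vartheta$ is additive, this inequality holds for at least one member of any triple with $v+v'+v''=0$. Moreover $\cA=-\cA$. So it suffices to show that each $v\in\cA$ has between $c\Delta$ and $C\Delta$ partners $v'\in\cA$ with $v+v'\in\cA$, where $\Delta=L^{12}\xi^{d-2}$.

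Let $h(u)=1$. On the connected hypersurface $\{h=1\}$, the function $u'\mapsto h(u+u')$ takes the values $0$ and $2$, hence also $1$. At any point with $h(u')=h(u+u')=1$, the gradients $\nabla h(u')$ and $\nabla h(u+u')$ are linearly independent. Indeed, they are the points of $\partial\Omega$ with normals $u'$ and $u+u'$. If they were proportional, we would have $u+u'=\pm u'$, which is impossible.

By compactness and homogeneity, the set of $\kappa'$ with $h(\kappa')$ and $h(\kappa+\kappa')$ in $[\xi,\xi+L^6]$ thus has volume comparable to $\Delta$. The same is true after enlarging or shrinking it by $L^5$. The admissible $z'$ form an interval of length between $1/8$ and $1/4$. We conclude by \eqref{count}.
\end{proof}

Put $S=\lfloor L^{1/4}\rfloor$. For $L^{-2A-1}\le\delta\le L^{-2A_0}$, we sample $Z$ at nearby dilation factors:
\[Z_i=Z\Big(\rho+\frac{i\delta}{SR}\Big),\qquad0\le i\le S.\]
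The lower bound on the variance in the next proof is a form of Berman's local nondeterminism \cite{Be73}.

\begin{lem}\label{increments}
Fix $m\ge1$. Let $0\le i_0<\dots<i_m\le S$ and $t\in\R^m$ with $|t|_\infty\le(S/\delta)^{1/2}$. For large $N$, the variable $Y=\sum_{l=1}^mt_l(Z_{i_l}-Z_{i_{l-1}})$ is of the form considered in Lemma \ref{compare}, and
\begin{align}
\Sigma^2&\le C|t|^2\delta\log^3L,\label{Sigma}\\
|\EE\,e(Y)|&\le\exp\Big(-c\,\frac\delta S\sum_lt_l^2(i_l-i_{l-1})\Big)+2^{-p}.\label{char}
\end{align}
\end{lem}

\begin{proof}
Put $\tau_l=i_l\delta/S$ and $g(\xi)=\sum_lt_l(e(-\tau_l\xi)-e(-\tau_{l-1}\xi))$. Then
\[Y_v(\omega)=\re\sum_ja_{v,j}\,g(h(j\kappa))e(-j\omega),\qquad|g(\xi)|\le C|t|\min(1,\delta\xi).\]
The degrees and the sum of the moduli of the coefficients are bounded by a fixed power of $L$.

\smallskip
{\it a) Upper bounds.} If $|\kappa|\le L^5$, then $|z|^{-1}\le L^{5d+3}$ by \eqref{gauge}. So \eqref{W} gives $\|Y_v\|_\infty\le C|t|\delta L^{5d+8}w_v$. By Lemma \ref{variance} and the choice of $A_0$, these vectors contribute at most $|t|^2\delta L^{-8}$ to $\Sigma^2$.

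If $|\kappa|>L^5$, we use $|a_{v,j}|\le Cj^{-(d+1)/2}w_v$ and $j\le QL^2$ to get
\[\|Y_v\|_\infty\le C|t|\,w_v(\delta|\kappa|)^{1/2}\sum_{j\le QL^2}j^{-d/2}\le C|t|\,w_v(\delta|\kappa|)^{1/2}\log L.\]
By \eqref{count}, the sum of $w_v^2|\kappa|$ over a dyadic shell beyond $L^5$ is bounded. There are $O(\log L)$ such shells, which proves \eqref{Sigma}. In both cases $\|Y_v\|_\infty\le C|t|\delta^{1/2}L^{-4}$.

Since $|t|^2\delta\le CL^{1/4}$, we obtain $\Sigma^2\le L^{0.3}$ and $\|Y_v\|_\infty\le1/4$. The second bound implies $|\EE\,e(Y_v(\omega_v))|\le\exp(-\Var Y_v(\omega_v))$. By Lemma \ref{compare},
\[|\EE\,e(Y)|\le\exp(-\Var Y^*)+2^{-p}.\]

{\it b) Lower bound for the variance.} Let $\psi=\sum_lt_l1_{[\tau_{l-1},\tau_l)}$. Then $|g(\xi)|=2\pi\xi|\widehat\psi(\xi)|$, so $\Var Y^*=2\pi^2\int|\widehat\psi|^2d\nu$. It remains to bound this from below by $c\|\psi\|_2^2$.

The function $\psi$ is real and supported in $[0,\delta]$, and its steps have length at least $\delta/S$. Hence $\int_0^\infty|\widehat\psi|^2=\frac12\|\psi\|_2^2$, while
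\[\int_0^{L^7}|\widehat\psi|^2\le L^7\delta\|\psi\|_2^2,\qquad\int_{Q^{1/2}}^\infty|\widehat\psi|^2\le\frac{CS}{\delta Q^{1/2}}\|\psi\|_2^2.\]
Both terms are $o(\|\psi\|_2^2)$. Cover $[L^7,Q^{1/2}]$ by consecutive intervals $I$ of length $L^6$. On each of them,
\[\int_I|\widehat\psi|^2\le2L^6\min_I|\widehat\psi|^2+2L^{12}\int_I|\widehat\psi'|^2.\]
The last terms sum to at most $CL^{12}\delta^2\|\psi\|_2^2=o(\|\psi\|_2^2)$. Therefore $\sum_IL^6\min_I|\widehat\psi|^2\ge\|\psi\|_2^2/5$, and Lemma \ref{mass} finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{upper}}\label{iter}

Let $\rho$ be uniform in $J$. Put
\[u(\eta)=\PP(|Z(\rho)|\le\eta),\qquad\lambda=S^{-1/2}.\]

\begin{lem}\label{step}
For large $N$ and $L^{-A}\le\eta\le L^{-A_0}$,
\[u(\lambda\eta)\le\lambda^{1-1/A}u(\eta)+L^{-A}.\]
\end{lem}

\begin{proof}
Put $\eps=1/(2A)$ and $\delta=\lambda^{2\eps}\eta^2$, which lies in the range allowed above. We show that each of the following events has probability at most $L^{-A-1}$:

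(i) $|Z_i-Z_0|>\eta/2$ for some $i\le S$;

(ii) more than $\lambda^{1-2\eps}S$ of the values $Z_1,\dots,Z_S$ lie in $[-\lambda\eta,\lambda\eta]$.

For (i), apply \eqref{Sigma} and Lemma \ref{compare} a) to $\delta^{-1/2}(Z_i-Z_0)$, with a fixed even exponent $m$. The probability is at most $CS(\lambda^{2\eps}\log^3L)^{m/2}$. This is small enough if $m$ is large.

For (ii), fix a large $m$. Esseen's inequality \cite{Es66} states that a random vector $V\in\R^m$ satisfies, for $a>0$,
\[\PP(|V|_\infty\le2a)\le Ca^m\int_{|t|_\infty\le1/a}|\EE\,e(t\cdot V)|\,dt.\]
Take $V=(Z_{i_l}-Z_{i_{l-1}})_{l\le m}$ and $a=\lambda\eta$. Since $1/a\le(S/\delta)^{1/2}$, \eqref{char} gives
\[\PP(|V|_\infty\le2\lambda\eta)\le C\prod_{l=1}^m\frac{\lambda^{-\eps}}{\sqrt{i_l-i_{l-1}}}+C2^{-p}.\]
So the expected number of tuples $i_0<\dots<i_m$ with $|V|_\infty\le2\lambda\eta$ is at most $CS(\lambda^{-\eps}\sqrt S)^m$. On the event (ii), there are at least $c(\lambda^{-2\eps}\sqrt S)^{m+1}$ such tuples. This event thus has probability at most $C\sqrt S\lambda^{\eps m}$, which is small enough if $m$ is large.

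Outside (i), the inequality $|Z_i|\le\lambda\eta$ forces $|Z_0|\le\eta$. Hence, outside (i) and (ii),
\[\frac1S\#\{1\le i\le S:|Z_i|\le\lambda\eta\}\le\lambda^{1-2\eps}\,1_{\{|Z_0|\le\eta\}}.\]
Each $Z_i$ is a translate of $Z$ by at most $1/R$. So the left side has mean $u(\lambda\eta)+O(1/R)$, and the lemma follows.
\end{proof}

Let $j$ be the largest integer with $\lambda^jL^{-A_0}\ge L^{-A}$. It is bounded in terms of $A$, and $L^{A_0-A}\le\lambda^j\le L^{A_0-A+1/8}$. Applying Lemma \ref{step} $j$ times, we get
\begin{equation}\label{smallball}
u(L^{-A})\le\lambda^{j(1-1/A)}+jL^{-A}\le L^{A_0+2-A}.
\end{equation}

Now take $A\ge A_1:=A_0+4$ and $Q=L^{8(r+2)A+40}$. Let $Z^{(i)}$ be the resonant sum of the body $\Omega_i$ at the point $x-x_i$. By \eqref{trunc} and Chebyshev's inequality, the $r$ truncation errors are all at most $L^{-A}$, except with probability at most $CL^{2A+4}Q^{-1/8}\le L^{-rA}$. Outside this exceptional event, $|\Phi^\rho_n(x)|\le N^\gamma L^{-A}$ implies $|Z^{(i)}(\rho_i)|\le L^{1-A}$ for all $i$. For fixed $x$, these $r$ events are independent. By \eqref{smallball} with $A-1$ in place of $A$, the probability in the proposition is at most $L^{r(A_0+3-A)}+L^{-rA}\le L^{r(A_1-A)}$. \qed

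\subsection{Proof of Proposition \ref{lowerprop}}

Here we take $Q=L$ and assume $G_N\le K$. The constants depend only on $K$, $J$ and the bodies.

\smallskip
{\it 1) A leading harmonic.} By Minkowski's first theorem, $\Lambda_N$ has a primitive vector $v^0$ with $|z|\le1/8$ and $|\kappa|\le C$. By \eqref{gauge}, both $|\kappa|$ and $|z|$ are at least $c$. So $v^0\in\cR$ for large $N$, and we may assume $v^0\in\cP$. Let $X_0$ be the set of $x$ such that $|\cos2\pi\vartheta(v^0)|\ge1/(2r)$ at each of the points $x-x_i$. It has measure at least $1/2$. Fix $x\in X_0$ and one index $i$.

By \eqref{lower}, the first Fourier coefficient of $W_{v^0}$ has modulus at least $c$. As $W_{v^0}$ has zero mean, its range contains an interval $[-a,a]$, with $a>0$ constant. By \eqref{W}, it is $C$-Lipschitz. Therefore
\begin{equation}\label{dominates}
\PP(W_{v^0}(\omega_{v^0})\in I)\ge c|I|\quad\text{for every interval }I\subset[-a,a].
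\end{equation}

{\it 2) The independent model.} Put $Z^*=\sum_{v\in\cP}W_v(\omega_v)$. By \eqref{W} and Lemma \ref{variance}, there is a constant $Q_0\ge\langle v^0\rangle$ such that the terms with $\langle v\rangle>Q_0$ have total variance at most $a^2/32$. Their sum has modulus at most $a/4$ with probability at least $1/2$.

The vectors with $\langle v\rangle\le Q_0$ are bounded in number, since $\Lambda_N$ is $1/K$-separated. By \eqref{gauge} and \eqref{W}, the corresponding $W_v$ are $C$-Lipschitz. Each of them vanishes somewhere. So with probability at least $c$, those with $v\ne v^0$ have a sum of modulus at most $a/4$. By independence and \eqref{dominates},
\[\PP(|Z^*|\le\eta)\ge c\eta\qquad(0<\eta\le a/2).\]
Decreasing $c$, we may assume this for $0<\eta\le2$.

\smallskip
{\it 3) Return to the cocycle.} Write $\mathbf J=J_1\times\dots\times J_r$, and let $\rho_i$ be uniform in $J_i$. We have $\sum_v\|W_v\|_\infty^2\le C$. By Lemma \ref{compare} b), the difference between the characteristic functions of $Z(\rho_i)$ and $Z^*$ tends to $0$ uniformly on compact sets. Test against $y\mapsto\max(0,1-|y|/\eta)$, whose Fourier transform is integrable. For $\eta\le2$ bounded away from $0$ and large $N$, we get
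\[\PP(|Z(\rho_i)|\le\eta)\ge\tfrac12\PP(|Z^*|\le\eta/2)-o(1)\ge c\eta.\]
For fixed $x\in X_0$, the $r$ components are independent, so these bounds multiply. Finally, the errors in \eqref{trunc} tend to $0$ in probability, and the factors $\rho_i^{(d-1)/2}$ are bounded on $J$. Integrating over $x\in X_0$ gives the proposition. \qed

\section{\bf Appendix: a Remez inequality}

The following known estimate (cf.\ \cite{Br99}) was used in Lemma \ref{sublevel}. We recall how it follows from the case of one variable.

\begin{lem}\label{remez}
Let $U\subset\C^m$ be open and connected, and let $U_1\subset U$ and $E\subset U\cap\R^m$ be compact. There is $C$ with the following property. If $f$ is holomorphic on $U$, $|f|\le1$, and $\max_{U_1}|f|\ge e^{-M}$ with $M\ge1$, then
\[\vol\{x\in E:|f(x)|\le e^{-tM}\}\le Ce^{-t/C}\qquad(t>0).\]
\end{lem}

\begin{proof}
Cartan's estimate \cite[Lecture 11]{Le96} reads as follows. Let $F$ be holomorphic with $|F|\le1$ on the disc $|w|\le6\varrho$, and let $|F(0)|\ge e^{-M}$. For $0<\theta<1$, we have $|F|\ge\exp(-CM\log(C/\theta))$ on $|w|\le\varrho$, outside discs whose radii sum to at most $\theta\varrho$.

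Fix a connected compact subset of $U$ containing $U_1\cup E$, and take $\varrho$ small compared with its distance to the complement of $U$. Suppose that $|f(w)|\ge e^{-M}$ at a point $w$ within distance $C\varrho$ of this set, and that $|w'-w|_\infty\le\varrho/2$. Applying the estimate to one coordinate at a time, we find a point of $w'+[-\varrho/10,\varrho/10]^m$ where $|f|\ge e^{-CM}$. After a bounded number of such steps, any given point of $E$ is approached within $\varrho/10$, in each coordinate, by a real point $x_0$ with $|f(x_0)|\ge e^{-CM}$.

Now apply Cartan's estimate on each real line through $x_0$, and integrate in polar coordinates. This proves the inequality near the given point of $E$. A finite cover of $E$ concludes the proof.
\end{proof}

\end{document}
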